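\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\av}[2]{\langle #1\rangle_{_{\scriptstyle #2}}}
\renewcommand{\phi}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{{\mathcal L}_\xi}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Integral functionals on VMO]{The Bellman function of a general integral functional\\ on VMO with a Campanato norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\subjclass[2020]{Primary 42B35, 42A05, secondary 26A16, 49K30, 52A21}
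\keywords{vanishing mean oscillation, Campanato norm, Bellman function, John--Nirenberg inequality, zonoid}

\begin{abstract}
We determine, through a finite-dimensional recursion, the Bellman function of a general integral functional on the unit ball of a quadratic Campanato-type class on an interval. The moduli covered include all powers $t^\alpha,$ $0<\alpha\le1.$ We also describe the optimizers and prove sharp $L^p$ and weak-type John--Nirenberg inequalities.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $I$ and $J$ are bounded intervals and $\av{\phi}J$ is the mean value of $\phi$ on $J.$ A modulus is a continuous increasing function $\xi$ on $[0,\infty)$ with $\xi(0)=0.$ For a real-valued $\phi\in L^2(I)$ put
$$
\|\phi\|=\sup_{J\subset I}\frac{\big(\av{\phi^2}J-\av{\phi}J^2\big)^{1/2}}{\xi(|J|)}.
$$
The functions with $\|\phi\|<\infty$ form Spanne's class $\LL(I),$ a subspace of $\VMO(I)$; see~\cite{Spa,Sar}. For $\xi(t)=t^\alpha$ this is the class of Campanato~\cite{Camp} and Meyers~\cite{Mey}.

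Write $\e(v)=(1,v,v^2)$ and call $\int_J\e(\phi)$ the {\it moments} of $\phi$ on $J.$ For $X=(t,y,z)$ with $t>0$ define the {\it excess}
$$
E(X)=z-\frac{y^2}t-a(t),\qquad\text{where}\quad a(t)=t\xi^2(t),
$$
and set $E(0)=0.$ Then $\|\phi\|\le1$ exactly when the moments of $\phi$ on each subinterval belong to $\Omega=\{X\colon t>0,\ y^2\le tz,\ E(X)\le0\}.$ Fix a continuous function $f$ on $\R$ with $|f(v)|\le Ce^{C|v|}$ for some $C.$ The subject of this paper is the Bellman function
\eq{bell}{
\B(X)=\sup\Big\{\int_0^tf(\phi)\colon\ \int_0^t\e(\phi)=X,\ \|\phi\|\le1\Big\},\qquad X=(t,y,z)\in\Omega.
}

For $\BMO,$ that is, for constant $\xi,$ this problem is well understood. Slavin and Vasyunin solved it for the exponential~\cite{SV1} and for powers~\cite{SV2}, and Vasyunin and Volberg~\cite{VV} did so for the distribution function. General smooth $f$ were treated in~\cite{IOSVZ,ISVZ}. Stolyarov and Zatitskiy~\cite{StZ} proved that the Bellman function is the least locally concave function with boundary values $f.$ Much less is known when the constraint depends on the scale. For $\xi(t)=t^\alpha,$ Os\c{e}kowski~\cite{Os} found the sharp H\"older constant and the sharp bounds for the extreme values of $\phi.$ Slavin and Zatitskii proposed a general theory of~\eqref{bell} in~\cite{SZ} and, as a first step, proved the following.
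\begin{theorem*}[\cite{SZ}]
For every modulus $\xi$ and every $\phi\in\LL(I),$ the monotone rearrangement $\phi^*$ satisfies $\|\phi^*\|\le\|\phi\|.$
\end{theorem*}
They also announced the solution for the exponential~\cite{SZ2}. An analog of their theorem for weights, with the same purpose, is in~\cite{Gun}.

Call $\phi$ {\it admissible} if it is non-decreasing and $\|\phi\|\le1.$ By the theorem above, only such functions need to be considered in~\eqref{bell}. They are continuous, since a jump would contradict $\xi(0)=0.$ Thus, two optimizers cannot in general be concatenated, and the source of local concavity in the $\BMO$ theory is lost. We replace it by representing the modulus as a measure in the plane.

Let $N$ be a locally finite measure on $[0,\infty)$ whose support contains $0.$ Put
\eq{zon}{
\tau(\rho)=2\int\sqrt{(\rho^2-\eta^2)_+}\,dN(\eta),\qquad r=\tau^{-1},\qquad \xi^2(t)=\frac1t\int_0^tr^2.
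}
We call the moduli obtained this way {\it zonoidal} and assume from now on that $\xi$ is one of them. The function $r=\sqrt{a'}$ is the one that appears in~\cite{SZ}.

\begin{remark}
The modulus $t^\alpha$ corresponds to $dN=c_\alpha\eta^{1/\alpha-2}d\eta$ for $0<\alpha<1$ and to a point mass at $0$ for $\alpha=1.$ Next, $\xi$ is zonoidal whenever $a'$ is concave and increases from $0$ to $\infty.$ Indeed, $\tau(\sqrt y)$ is then a positive mixture of the functions $(y-z)_+=\frac2\pi\int_z^\infty\sqrt{(y-w)_+/(w-z)}\,dw.$ This covers $\log^{-\beta}(1/t),$ $\beta>0,$ for small $t.$ Finally, let $\xi_0$ be any strictly increasing unbounded modulus with $\xi_0(t)/t$ non-increasing. The choice $N([0,\eta])=\xi_0^{-1}(\eta)/\eta$ gives $\xi_0/2\le r\le2\xi_0,$ so the class defined by $\xi_0$ has an equivalent norm with a zonoidal modulus.
\end{remark}

Define a measure $\nu$ on the set $\{x\in\R^2\colon x_2\ge x_1^2\}$ by
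$$
\int F\,d\nu=\iint F(m,m^2+\eta^2)\,dm\,dN(\eta).
$$
For $u\le w$ let the {\it cap} $D_{uw}$ be the convex hull of the arc $\{(v,v^2)\colon u\le v\le w\}.$ By~\eqref{zon}, with $m=\frac{u+w}2$ and $t=\tau(\frac{w-u}2)$ we have
\eq{cap}{
X_{uw}:=\int_{D_{uw}}(1,x_1,x_2)\,d\nu=t\big(1,m,m^2+\xi^2(t)\big).
}
Thus, the vectors $X_{uw}$ are precisely the zeros of $E.$ A {\it block} on $[u,w]$ is an admissible function with values in $[u,w]$ and moments $X_{uw}$ (for $u=w$ its domain is empty). Let $f_{uw}$ be the least concave function on $D_{uw}$ such that $f_{uw}(v,v^2)\ge f(v).$

\begin{theorem}\label{thW}
The maximum of $\int f(\phi)$ over all blocks on $[u,w]$ equals
$$
W(u,w):=\int_{D_{uw}}f_{uw}\,d\nu.
$$
\end{theorem}
In this formula the integrand does not depend on the modulus, and the measure does not depend on the functional.

Take nodes $v_0\le\dots\le v_n$ and weights $\sigma_0,\dots,\sigma_n\ge0.$ For $i<j$ an {\it $(i,j)$-segment} is any vector
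$$
\sigma'\e(v_i)+\sum_{i<l\le j}X_{v_{l-1}v_l}+\sum_{i<l<j}\sigma_l\e(v_l)+\sigma''\e(v_j),\qquad 0\le\sigma'\le\sigma_i,\quad 0\le\sigma''\le\sigma_j.
$$
The nodes and weights form a {\it chain} if $E\le0$ on all segments. The {\it total} of a chain is $\sum X_{v_{l-1}v_l}+\sum\sigma_l\e(v_l).$ A {\it frame} is a chain with $n=4$ and $\sigma_0=\sigma_4=0.$ For a frame $\mathcal F$ put
$$
V(\mathcal F)=W(v_1,v_2)+W(v_2,v_3)+\sum_{l=1}^3\sigma_lf(v_l).
$$
Let $L$ and $R$ be the least upper semicontinuous functions on $\{u\le w\}$ such that $L\ge W,$ $R\ge W,$ and, for every frame with total $X_{uw},$
\begin{align}
L(u,w)&\ge L(v_0,v_1)+V(\mathcal F)\qquad\text{if }v_3=v_4=w,\label{recL}\\
R(u,w)&\ge R(v_3,v_4)+V(\mathcal F)\qquad\text{if }v_0=v_1=u.\label{recR}
\end{align}
Our main result expresses $\B$ through these two functions of two variables.

\begin{theorem}\label{thmain}
The functions $L$ and $R$ exist and are finite. For every $X\in\Omega,$
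\eq{main}{
\B(X)=\max\big\{L(v_0,v_1)+V(\mathcal F)+R(v_3,v_4)\colon\ \mathcal F\text{ is a frame with total }X\big\}.
}
\end{theorem}

No test functions appear on the right-hand side of~\eqref{main}. The theorem plays for $\LL$ the role that the minimality principle of~\cite{StZ} plays for $\BMO.$ Like that principle, it does not give a closed formula for every $f.$ For functionals of the kind studied in~\cite{IOSVZ,ISVZ}, however, $\B$ is a maximum over an explicit family with finitely many parameters. Let
$$
\psi(s)=r(s)+\int_1^sr(t)\,\frac{dt}t,\qquad s>0.
$$

\begin{theorem}\label{thfin}
Assume that $N((0,\eta))>0$ for all $\eta>0,$ as is the case for $t^\alpha$ with $\alpha<1.$ Let $f\in C^2(\R),$ let $f''$ be strictly monotone on each of finitely many intervals covering $\R,$ and let $k$ be the number of its local maxima. Then for every $X=(T,y,z)\in\Omega$ the value $\B(X)$ is attained by an admissible function made of finitely many pieces. Each piece is a constant, a function of the form $c+\psi(s)$ or $c-\psi(T-s),$ or an optimal block from Theorem~\ref{thW}. There are at most $k+2$ blocks. With the possible exception of the first and the last, each block $[u,w]$ has a local maximum of $f''$ in $(u,w)$ and satisfies
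\eq{cup}{
f'(u)+f'(w)=2\,\frac{f(w)-f(u)}{w-u}.
}
\end{theorem}
Relation~\eqref{cup} is the cup equation of~\cite{IOSVZ}. For the classical functionals one can say more. Given $v\in\R$ and $t_\pm\ge0$ with $t_-+t_+\le T,$ let
\eq{angle}{
\phi(s)=\begin{cases}
v+\psi(s)-\psi(t_-),&0<s<t_-,\\
v,&t_-\le s\le T-t_+,\\
v-\psi(T-s)+\psi(t_+),&T-t_+<s<T.
\end{cases}
}
Once the moments are prescribed, at most one free parameter remains.

\begin{theorem}\label{thangle}
Let $f\in C^2(\R)$ and $X=(T,y,z)\in\Omega.$ If $f''$ is non-increasing on $(-\infty,c]$ and non-decreasing on $[c,\infty)$ for some $c,$ then $\B(X)$ is the maximum of $\int f(\phi)$ over the functions~\eqref{angle} with moments $X.$ If $f''$ is non-decreasing on $\R,$ the function with $t_-=0$ is optimal.
\end{theorem}
The first case includes $|v|^p$ for $p>2.$ The second includes the exponential, which is the subject of the preprint~\cite{SZ2}; we have not seen that preprint and claim no novelty for this example. For small exponents the extremal function is a single block.

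\begin{prop}\label{prLp}
If $0<p<2$ and $\|\phi\|\le1,$ then $\int_I|\phi-\av{\phi}I|^p\le\int_0^{|I|}r^p,$ and equality is attained.
\end{prop}

Our last result is the sharp weak form of the John--Nirenberg inequality in $\LL.$ Put
$$
\omega(t)=\frac t2-\frac12\int_0^{r(t)}\tau(\rho)\,\frac{d\rho}\rho.
$$
\begin{theorem}\label{thJN}
Let $\|\phi\|\le1$ and $0<t\le T=|I|.$ Then
\begin{align}
\Big|\Big\{\phi-\av{\phi}I>r(t)+\int_t^Tr(s)\,\frac{ds}s\Big\}\Big|&\le\omega(t),\label{jn1}\\
\big|\big\{\phi-\av{\phi}I>tr(t)/T\big\}\big|&\le T-t+\omega(t).\label{jn2}
\end{align}
In each case there is a function in the unit ball for which the set defined with $\ge$ in place of $>$ has exactly the measure on the right.
\end{theorem}
For $\xi(t)=t^\alpha,$ $0<\alpha<1,$ and $|I|=1,$ this gives the following bound, which is attained for every $\lambda$:
$$
\big|\big\{\phi-\av{\phi}I\ge\lambda\sqrt{1+2\alpha}\big\}\big|\le
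\begin{cases}
1-\frac{1+\alpha}2\,\lambda^{1/(1+\alpha)},&0\le\lambda\le1,\\[1mm]
\frac{1-\alpha}2\big(\frac{1-\alpha\lambda}{1-\alpha}\big)^{1/\alpha},&1\le\lambda\le1/\alpha.
\end{cases}
$$
As $\alpha\to0,$ it tends to the one-sided $\BMO$ bounds $1-\lambda/2$ and $e^{1-\lambda}/2$ that follow from~\cite{VV}.

Theorems~\ref{thW}, \ref{thmain}, and~\ref{thfin} are proved in Sections~\ref{secW}, \ref{secmain}, and~\ref{secfin}, respectively. Section~\ref{secex} contains the proofs of the remaining statements.

\section{Proof of Theorem~\ref{thW}}\label{secW}
We identify a polynomial $P(v)=c_0+c_1v+c_2v^2$ with the affine function $c_0+c_1x_1+c_2x_2$ on the plane, and write $P[X]=c_0t+c_1y+c_2z.$ Let $\mathcal P$ be the set of such polynomials with $c_2=-1,$ and let $P_{uw}(v)=(v-u)(w-v).$ Within $\{x_2\ge x_1^2\}$ we have $D_{uw}=\{P_{uw}\ge0\}.$ Note that every line is $\nu$-null.

When $\phi$ is fixed, $E(b,c)$ denotes the excess of its moments on $(b,c).$ The interval $(b,c)$ is called {\it saturated} if $E(b,c)=0.$

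\subsection{Properties of the excess}
\begin{lemma}\label{lemdual}
For $X=(t,y,z)$ with $t>0,$
\eq{dual}{
E(X)=\min_{P\in\mathcal P}\Big(\int P_+\,d\nu-P[X]\Big),
}
and the minimum is attained at $P_X(v)=r^2(t)-(v-y/t)^2.$ If $X=\int(1,x_1,x_2)h\,d\nu,$ where $0\le h\le1$ and $h$ has compact support, then $E(X)\ge0,$ with equality only if $h$ is $\nu$-a.\,e. the indicator of a cap.
\end{lemma}
\begin{proof}
At the point $(m,m^2+\eta^2)$ the polynomial $P=\gamma-(v-c)^2$ takes the value $\gamma-(m-c)^2-\eta^2.$ By~\eqref{zon}, the distribution of $(m-c)^2+\eta^2$ under $\nu$ is that of $r^2$ on $(0,\infty).$ Hence,
$$
\int P_+\,d\nu=\int_0^\infty(\gamma-r^2)_+\ge t\gamma-a(t),
$$
with equality for $\gamma=r^2(t).$ Since $P[X]=t\gamma-(z-y^2/t)-t(c-y/t)^2,$ we obtain~\eqref{dual}. The last assertion follows from $E(X)=\int\big((P_X)_+-hP_X\big)\,d\nu.$
\end{proof}

\begin{lemma}\label{lemend}
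Let $\phi$ be non-decreasing and put $m=\av{\phi}{(b,c)}.$ If $c$ is an interior point of the domain and a local maximum of $E(b,\cdot),$ then $\phi(c\pm)=m+r(c-b).$ If $b$ is an interior point and a local maximum of $E(\cdot,c),$ then $\phi(b\pm)=m-r(c-b).$

In particular, if $\phi$ is admissible and has moments $X_{uw}$ on $(b,c),$ then $\phi(b)=u$ when $b$ is interior, and $\phi(c)=w$ when $c$ is interior.
\end{lemma}
\begin{proof}
The one-sided derivatives of $E(b,\cdot)$ at $c$ are $(\phi(c\pm)-m)^2-r^2(c-b),$ and $m\le\phi(c-)\le\phi(c+).$ At a local maximum both must vanish. The left endpoint is symmetric.
\end{proof}

The next lemma connects admissible functions with the measure $\nu.$ The convex sets in its proof are lift zonoids in the sense of Koshevoy and Mosler~\cite{KM}.
\begin{lemma}\label{lemzon}
Let $\phi$ be admissible on $J,$ with moments $X_{uw},$ $u<w.$ Then for every polynomial $P$ of degree at most $2,$
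\eq{order}{
\int_JP_+(\phi)\ge\int_{D_{uw}}P_+\,d\nu.
}
\end{lemma}
\begin{proof}
The two sides of~\eqref{order} are the support functions of the compact convex sets
$$
Z=\Big\{\int_Jh\,\e(\phi)\colon0\le h\le1\Big\},\qquad Z'=\Big\{\int_{D_{uw}}(1,x_1,x_2)h\,d\nu\colon0\le h\le1\Big\}.
$$
Both are invariant under $Y\mapsto X_{uw}-Y.$ We must show that $Z'\subset Z.$ Since lines are $\nu$-null, $Z'$ has non-empty interior. By Lemma~\ref{lemdual}, $E\ge0$ on $Z',$ and so $E>0$ in its interior.

A point $Y\in\partial Z$ maximizes $P[\,\cdot\,]$ on $Z$ for some $P\ne0.$ The corresponding $h$ equals $1$ where $P(\phi)>0$ and $0$ where $P(\phi)<0.$ The rest of $J$ consists of at most two intervals on which $\phi$ is constant. As $\phi$ is monotone, either $Y$ or $X_{uw}-Y$ is the moment vector of a subinterval, possibly empty, and so has non-positive excess. By symmetry, $Y$ is not an interior point of $Z'.$ Thus, the interior of $Z'$ is a connected set that misses $\partial Z$ and contains the point $X_{uw}/2\in Z.$ It therefore lies in $Z,$ and so does its closure.
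\end{proof}

\subsection{Sweeping and the end of the proof}
Let $\{\pi_x\},$ $x\in D_{uw},$ be a measurable family of probability measures on $[u,w]$ with $\int(v,v^2)\,d\pi_x=x.$ The non-decreasing function whose distribution is $\int_{D_{uw}}\pi_x\,d\nu(x)$ will be called a {\it sweeping} of $D_{uw}.$

\begin{lemma}\label{lemsweep}
Every sweeping of $D_{uw}$ is a block on $[u,w].$
\end{lemma}
\begin{proof}
The moments of a sweeping $\phi$ are $X_{uw}.$ Given a subinterval $(b,c),$ let $P\in\mathcal P$ have the roots $\phi(b+)$ and $\phi(c-).$ Then $P(\phi)\ge0$ on $(b,c)$ and $P(\phi)\le0$ elsewhere. By Jensen's inequality,
$$
\int_b^cP(\phi)=\int P_+(\phi)\ge\int_{D_{uw}}P_+\,d\nu=\int P_+\,d\nu,
$$
and~\eqref{dual} gives $E(b,c)\le0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thW}]
The value $f_{uw}(x)$ is the maximum of $\int f\,d\pi$ over the compact set of probability measures on $[u,w]$ with $\int(v,v^2)\,d\pi=x.$ A measurable selection of maximizers produces a sweeping with $\int f(\phi)=W(u,w).$

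For the converse, divide $[u,w]$ by nodes $v_i$ into at least two parts of length $h.$ Let $\varepsilon$ be the largest oscillation of $f$ on one part. Consider the polygon with vertices $(v_i,v_i^2)$ and the least concave function $U$ on it that takes the values $f(v_i)$ at the vertices. It is affine on each triangle of some triangulation by diagonals. Starting from the triangle that rests on the chord $[u,w]$ and crossing one diagonal at a time, we get
\eq{ridge}{
U=Q-\sum c_{ij}(P_{v_iv_j})_+,\qquad c_{ij}\ge0,
}
with $Q$ affine. Extend $U$ to $D_{uw}$ by this formula. On a small cap $D_{v_{i-1}v_i}$ it coincides with the polynomial interpolating $f$ at $v_{i-1},$ $v_i,$ and one more node. The leading coefficient of that polynomial is at most $\varepsilon/h^2$ in absolute value. Hence, $|U(v,v^2)-f(v)|\le2\varepsilon$ on $[u,w],$ and $U\le f_{uw}+2\varepsilon$ on $D_{uw}.$ If $\phi$ is a block and $t=\nu(D_{uw}),$ then by~\eqref{ridge} and~\eqref{order},
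$$
\int f(\phi)\le\int U(\phi,\phi^2)+2\varepsilon t\le\int_{D_{uw}}U\,d\nu+2\varepsilon t\le W(u,w)+4\varepsilon t.
$$
It remains to let $h\to0.$
\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{secmain}
\subsection{Gluing}
We first show that the intervals that cut into a saturated interval impose no constraints of their own.
\begin{lemma}\label{lemglue}
Let $b<c<d$ and let $\phi\in L^2(b,d)$ be non-decreasing. Suppose that $\phi$ is admissible on $(c,d)$ and that
$$
E(c,d)=0,\qquad E(b,c)\le0,\qquad E(b,d)\le0.
$$
Then $E(b,s)\le0$ for all $s\in(c,d).$ The inequality is strict if $E(b,c)<0.$
\end{lemma}
\begin{proof}
If either assertion fails, $E(b,\cdot)$ attains its maximum over $[c,d]$ at a point $s\in(c,d)$ with
\eq{contr}{
E(b,s)\ge0,\qquad E(b,s)>E(b,c).
}
Let $D$ be the cap that corresponds to the moments on $(c,d).$ Let $P_0$ and $P_1$ be the polynomials $P_X$ of Lemma~\ref{lemdual} for the intervals $(b,c)$ and $(b,d).$ Then
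$$
\int_b^cP_0(\phi)=\int(P_0)_+\,d\nu-E(b,c),\qquad
\int_b^cP_1(\phi)\ge\int(P_1)_+\,d\nu-\int_DP_1\,d\nu\ge\int_{D^c}(P_1)_+\,d\nu.
$$
Consequently, for $P_\theta=(1-\theta)P_0+\theta P_1,$ $0\le\theta\le1,$
\eq{outside}{
\int_b^cP_\theta(\phi)\ge\int_{D^c}(P_\theta)_+\,d\nu-(1-\theta)E(b,c).
}
The right-hand side is non-negative. Therefore, $P_\theta$ has real roots, and the smaller one does not exceed $\phi(c-).$

The function $s'\mapsto\av{\phi}{(b,s')}+r(s'-b)$ is strictly increasing. Its values at $c$ and $d$ are the larger roots of $P_0$ and $P_1,$ and by Lemma~\ref{lemend} its value at $s$ is $\phi(s).$ Hence, for some $\theta\in(0,1)$ the larger root of $P_\theta$ equals $\phi(s).$ For this $\theta$ we have $P_\theta(\phi)\ge0$ on $(c,s)$ and $P_\theta(\phi)\le0$ on $(s,d).$ By Lemma~\ref{lemzon},
$$
\int_c^sP_\theta(\phi)=\int_c^d(P_\theta)_+(\phi)\ge\int_D(P_\theta)_+\,d\nu.
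$$
Adding this to~\eqref{outside} and using~\eqref{dual}, we get $E(b,s)\le(1-\theta)E(b,c),$ which contradicts~\eqref{contr}.
\end{proof}

\begin{corollary}\label{corglue}
Let $\phi\in L^2(I)$ be non-decreasing, and let $J_1,\dots,J_n$ be disjoint open saturated intervals on each of which $\phi$ is admissible. If $E(b,c)\le0$ whenever $b,c\notin\bigcup J_i,$ then $\phi$ is admissible on $I.$
\end{corollary}
\begin{proof}
Lemma~\ref{lemglue} settles the intervals whose left endpoint lies outside $\bigcup J_i.$ Its mirror image then settles the intervals that start in some $J_i$ and are not contained in it.
\end{proof}

Given a chain, concatenate the constant $v_0$ on an interval of length $\sigma_0,$ an optimal block on $[v_0,v_1],$ the constant $v_1$ on an interval of length $\sigma_1,$ and so on. We call the result a {\it realization} of the chain. It is admissible by Corollary~\ref{corglue}.

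\subsection{Approximation by chains}
\begin{lemma}\label{lemcomp}
Let $\phi_k$ be admissible on $(0,T_k),$ with $T_k$ and the mean values bounded. Along a subsequence, $T_k\to T$ and $\phi_k$ converge locally uniformly on $(0,T)$ to an admissible function $\phi.$ The moments and the integrals $\int f(\phi_k)$ converge to those of $\phi$ (to zero if $T=0$).
\end{lemma}
\begin{proof}
The means of $\phi_k$ over $(0,2^{-j}T_k)$ and over the left half of that interval differ by at most $\xi(2^{-j}T_k),$ which tends to $0$ uniformly in $k.$ The same holds at the right end. By monotonicity, for every $\varepsilon>0,$
$$
|\phi_k(T_ks)|\le C_\varepsilon+\varepsilon\log\frac1{s(1-s)},\qquad0<s<1.
$$
Now apply Helly's theorem and dominated convergence. The convergence is locally uniform because the functions are monotone and the limit is continuous.
\end{proof}
It follows that the supremum in~\eqref{bell} is attained and that $W$ is upper semicontinuous.

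\begin{lemma}\label{lemappr}
Let $\phi$ be admissible on $(0,T).$ There is a sequence of chains with $\sigma_0=\sigma_n=0,$ $n\ge2,$ and equally spaced nodes, of step $h\to0,$ such that their totals tend to the moments of $\phi$ and their realizations satisfy $\int f(\phi_h)\to\int f(\phi).$
\end{lemma}
\begin{proof}
Put $N_0=N(\{0\}).$ By~\eqref{zon}, $\tau(\rho)/\rho$ is non-decreasing and tends to $2N_0$ as $\rho\to0.$ Hence, $\xi(t)\ge c_0t$ on $[0,T]$ for some $c_0>0,$ and $t/\xi(t)\to\sqrt{12}\,N_0$ as $t\to0.$

Let $\chi_\delta$ be a smooth probability density supported in $(0,\delta).$ The function
$$
s\mapsto(1-2\delta)\int\phi(s+y)\chi_\delta(y)\,dy+\delta c_0s,\qquad0\le s\le T-\delta,
$$
has norm at most $1-\delta$ and tends to $\phi$ as $\delta\to0.$ By Lemma~\ref{lemcomp} and a diagonal argument, we may assume that $\phi\in C^1[0,T],$ $\phi'>0,$ and $\|\phi\|\le1-\delta.$ Shrinking an interval to a point gives $N_0\phi'\le1-\delta.$ Thus, $1/\phi'\ge N_0+2c$ for some $c>0.$

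Divide the range of $\phi$ by nodes $v_0<\dots<v_n$ into parts of length $h,$ and put
$$
\sigma_l=\big|\phi^{-1}([v_{l-1},v_l])\big|-\tau(h/2),\qquad0<l<n.
$$
For small $h$ we have $\sigma_l\ge ch.$ The concatenation $\phi_h$ of blocks and constants is defined on an interval of length $T-O(h),$ where $|\phi_h-\phi|\le h.$ It remains to check that $E\le0$ on every $(i,j)$-segment.

Fix an integer $K$ with $\delta c_0c(K-1)\ge1.$ If $j-i\ge K,$ the corresponding interval has length $t\ge(K-1)ch.$ The standard deviation of $\phi_h$ on it is at most $(1-\delta)\xi(t)+h\le\xi(t).$

If $j-i<K,$ use~\eqref{dual} with $P=P_{v_iv_j}.$ The excess is at most
$$
\int_SP\,d\nu-\sum_{i<l<j}\sigma_lP(v_l),\qquad S=D_{v_iv_j}\setminus\bigcup_{i<l\le j}D_{v_{l-1}v_l}.
$$
This is zero for $j=i+1.$ Otherwise, the sum is at least $ch^3.$ The set $S$ does not meet the parabola $x_2=x_1^2,$ so the integral is at most $(Kh)^3N((0,Kh))=o(h^3).$
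\end{proof}

\subsection{Reduction to frames and the end of the proof}
Let $\mathbf L(u,w)$ be the maximum of $\int f(\phi)$ over the admissible functions with moments $X_{uw}$ and $\phi\le w.$ Define $\mathbf R(u,w)$ in the same way with $\phi\ge u.$ Both are at least $W,$ and by Lemma~\ref{lemcomp} they are finite and upper semicontinuous.

In the realization of a frame, replace the first block by an optimizer for $\mathbf L(v_0,v_1)$ and the last one by an optimizer for $\mathbf R(v_3,v_4).$ The new function is admissible by Corollary~\ref{corglue}. Therefore, $\mathbf L$ and $\mathbf R$ satisfy~\eqref{recL} and~\eqref{recR}. The pointwise infimum of all upper semicontinuous solutions is again such a solution, so $L$ and $R$ exist and
$$
W\le L\le\mathbf L,\qquad W\le R\le\mathbf R.
$$
The same construction proves the inequality $\ge$ in~\eqref{main}. For the reverse inequality we shorten chains.

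\begin{lemma}\label{lemred}
Consider a chain with nodes $v_0<\dots<v_n$ and $\sigma_0=0.$
\begin{enumerate}
\item[(a)] If its total is $X_{uw}$ with $w=v_n,$ then
$$
L(v_0,v_1)+\sum_{l=2}^nW(v_{l-1},v_l)+\sum_l\sigma_lf(v_l)\le L(u,w).
$$
\item[(b)] If $n\ge2$ and $\sigma_n=0,$ then
$$
L(v_0,v_1)+\sum_{l=2}^{n-1}W(v_{l-1},v_l)+R(v_{n-1},v_n)+\sum_l\sigma_lf(v_l)
$$
does not exceed the expression maximized in~\eqref{main} for some frame with the same total.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the sum being estimated the value of the chain. We prove (a) and then (b), each by induction on $n.$ If $n\le3$ in (a), repeat the node $v_n$ with weight zero to obtain a frame, and use~\eqref{recL}. If $n\le4$ in (b), repeat the node $v_1.$ In the remaining cases it suffices to find a shorter chain of the same type, with the same total and no smaller value.

Choose a non-zero vector $(\zeta_1,\dots,\zeta_4)$ such that
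$$
\sum\zeta_l\e(v_l)=0,\qquad\sum\zeta_lf(v_l)\ge0,
$$
and replace $\sigma_l$ by $\sigma_l+s\zeta_l,$ $1\le l\le4.$ Let $s$ grow from $0$ to the largest value $s_0$ for which all weights are non-negative. The total is preserved and the value does not decrease.

Call a pair $(i,j),$ and its segments, {\it proper} if $j-i\ge2$ and $(i,j)\ne(0,n).$ The other segments satisfy $E\le0$ throughout. For $j=i+1$ this follows from~\eqref{dual} with $P_{v_iv_j}.$ For $(0,n)$ we use $P_{uw}$ in case (a), while in case (b) the only such segment is the total.

At $s=s_0$ some $\sigma_l$ with $1\le l\le4$ vanishes. If $l<n,$ then $X_{v_{l-1}v_l}+X_{v_lv_{l+1}}$ is a proper segment. If $l=n,$ which is possible only in (a), then $X_{uw}-X_{v_{n-1}w}$ is a proper segment; its first coordinate is positive, so $D_{v_{n-1}w}\subset D_{uw}.$ In both cases the excess is non-negative by Lemma~\ref{lemdual}. Hence, there is a first $s\in[0,s_0]$ at which some proper $(i,j)$-segment has zero excess. At that moment we still have a chain, and the segment equals $X_{u'w'}$ for some $u'<w'.$

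Take a realization of this chain. In case (a), continue it to the right by the constant $w.$ It remains admissible by Corollary~\ref{corglue}, since~\eqref{dual} gives $E(X_{uw}+\sigma\e(w))\le0$ for $\sigma\ge0.$ Lemma~\ref{lemend} now shows that $u'=v_i$ if $i>0,$ and that $w'=v_j$ unless we are in case (b) with $j=n.$ We may therefore replace the segment by the single link $[u',w'],$ leaving the unused parts of $\sigma_i$ and $\sigma_j$ at its ends. The result is a shorter chain with the same total, because each of its segments is a segment of the old chain.

The value does not decrease. If $i=0,$ this follows from (a) for a chain with $j<n$ links. If $j=n$ in case (b), it follows from the mirror image of (a). In all other cases the segment is realized by a block on $[v_i,v_j],$ and we use Theorem~\ref{thW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Let $\phi$ be an optimizer for $\B(X).$ Apply Lemma~\ref{lemred}(b) to the chains from Lemma~\ref{lemappr}. Since $L,R\ge W,$ we obtain frames whose totals tend to $X$ and for which the expression in~\eqref{main} is at least $\int f(\phi_h).$ Their weights and the differences $v_l-v_{l-1}$ are bounded, and $[v_0,v_4]$ contains the mean value. Thus, a subsequence converges to a frame with total $X.$ By the upper semicontinuity of $L,$ $W,$ and $R,$ the expression in~\eqref{main} for this frame is at least $\B(X).$
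\end{proof}

\section{Proof of Theorem~\ref{thfin}}\label{secfin}
In this section $N((0,\eta))>0$ for all $\eta>0.$
\begin{lemma}\label{lemsep}
Two saturated intervals of an admissible function are either nested or have disjoint closures.
\end{lemma}
\begin{proof}
Suppose that $(b,c)$ and $(c,d)$ are saturated. By Lemma~\ref{lemend}, their moments are $X_{uv}$ and $X_{vw},$ where $v=\phi(c).$ Since $E(b,d)\le0,$ Lemma~\ref{lemdual} shows that $D_{uv}\cup D_{vw}$ is a cap up to a $\nu$-null set. This is impossible: for all small $\eta>0$ the parabola $x_2=x_1^2+\eta^2$ meets this union in two separated arcs, while its intersection with a cap is connected.

If $(b,s)$ and $(c,d)$ are saturated and $b<c<s<d,$ then $(b,c)$ is saturated by Lemma~\ref{lemglue}, and we are back in the previous case.
\end{proof}

Take the chains that Lemma~\ref{lemappr} provides for an optimizer for $\B(X).$ In each of them keep the nodes, the total, and $\sigma_0=\sigma_n=0,$ and choose the remaining weights so as to maximize $\sum\sigma_lf(v_l)$ among chains. Let $\phi_h$ be the realizations. A subsequence converges to an optimizer $\phi,$ and we will show that $\phi$ has the required form.

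\subsection{Lagrange multipliers}
Fix $h.$ By Lemma~\ref{lemsep}, $\sigma_l>0$ for $0<l<n.$ Call a proper pair $(i,j)$ {\it active} if one of its segments equals some $X_{uw},$ and put $P^{ij}=P_{uw}.$ We have $w-u\ge h.$ By Lemma~\ref{lemend}, $u=v_i$ if $i>0,$ and $w=v_j$ if $j<n.$ Thus, $P^{ij}[\,\cdot\,]$ takes the same value on all $(i,j)$-segments. By~\eqref{dual}, a small perturbation $(\zeta_l)_{0<l<n}$ of the weights yields a chain with the same total whenever
$$
\sum_l\zeta_l\e(v_l)=0\qquad\text{and}\qquad\sum_{i<l<j}\zeta_lP^{ij}(v_l)\ge0\quad\text{for all active }(i,j).
$$
All such perturbations satisfy $\sum\zeta_lf(v_l)\le0.$ By Farkas' lemma, there are a polynomial $Q$ of degree at most $2$ and numbers $\lambda_{ij}\ge0,$ indexed by the active pairs, such that
\eq{kkt}{
f(v_l)=Q(v_l)-\sum_{i<l<j}\lambda_{ij}P^{ij}(v_l),\qquad0<l<n.
}
Call $(i,j)$ {\it loaded} if $\lambda_{ij}>0,$ and {\it inner} if $0<i<j<n.$ By Lemma~\ref{lemsep}, no two loaded pairs satisfy $i<i'<j<j'.$

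\begin{lemma}\label{lemH}
Let $(i,j)$ be loaded, with $2\le i<j\le n-2.$ There is a polynomial $\tilde Q$ of degree at most $2$ such that $H=\tilde Q-f$ vanishes at $v_i$ and $v_j,$ is positive at the nodes between them, and is non-negative at $v_{i-1}$ and $v_{j+1}.$
\end{lemma}
\begin{proof}
Put $\tilde Q=Q-\sum\lambda_{bd}P^{bd},$ where the sum is over the loaded pairs $(b,d)\ne(i,j)$ with $b\le i$ and $d\ge j.$ For $i\le l\le j,$ formula~\eqref{kkt} shows that $H(v_l)$ is the sum of $\lambda_{bd}P^{bd}(v_l)$ over $i\le b<l<d\le j.$ This gives the first two assertions. Furthermore,
$$
H(v_{j+1})=\sum_d\lambda_{jd}P^{jd}(v_{j+1})-\sum_{b<i}\lambda_{bj}P^{bj}(v_{j+1}).
$$
Here $P^{jd}(v_{j+1})\ge0$ and $P^{bj}(v_{j+1})<0,$ so $H(v_{j+1})\ge0.$ The node $v_{i-1}$ is symmetric.
\end{proof}
By the mean value theorem, $H'$ has a zero within distance $h$ of each of $v_i$ and $v_j,$ and $H''$ takes the signs $+,-,+$ in this order on $(v_{i-1},v_{j+1}).$ Hence, that interval contains a local maximum of $f''.$

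\subsection{Passage to the limit}
Consider the inner loaded pairs that are maximal by inclusion among such pairs. Their intervals $[v_i,v_j]$ do not overlap and have length at least $2h.$ By the last observation, their number is bounded independently of $h.$ Pass to a subsequence along which each of them either converges to an interval $[u,w]$ or leaves every bounded set.

If $u<w,$ the corresponding saturated intervals converge to an interval on which $\phi$ is a block on $[u,w].$ This block is optimal, since Corollary~\ref{corglue} allows us to replace it by any other. Lemma~\ref{lemH} applies to all our pairs except possibly the first and the last. The zeros of $H$ at $v_i$ and $v_j,$ together with the zero of $H'$ near $v_i,$ show that the polynomials $\tilde Q$ converge. The limit function $H$ is non-negative on $[u,w]$ and vanishes at both ends together with its derivative. This gives~\eqref{cup}. Since $H$ is not identically zero on $[u,w],$ it also gives a local maximum of $f''$ in $(u,w).$ Therefore, there are at most $k+2$ blocks.

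Remove from $(\phi(0+),\phi(T-))$ all the limit intervals, including the degenerate ones, and the local extrema of $f''.$ Finitely many open intervals remain. Let $\lambda$ belong to one of them and let $v_l\le\lambda<v_{l+1},$ with $h$ small. If neither $l$ nor $l+1$ were an endpoint of a loaded pair, then by~\eqref{kkt} $f$ would agree with a quadratic polynomial at $v_{l-1},\dots,v_{l+2}.$ The strict monotonicity of $f''$ near $\lambda$ rules this out. The loaded pair so obtained is not inner, by the choice of $\lambda.$ In the limit we get a point $s\in(0,T)$ such that $\phi(s)=\lambda$ and either $(0,s)$ or $(s,T)$ is saturated.

By Lemma~\ref{lemsep}, if $(0,s)$ and $(s',T)$ are saturated and $0<s,s'<T,$ then $s<s'.$ Hence, there is $v^*\in[-\infty,\infty]$ such that the first alternative holds for $\lambda<v^*$ and the second for $\lambda>v^*.$ Let $K$ be an open interval of values on which the first one holds, and put $m(s)=\av{\phi}{(0,s)}.$ For $\lambda\in K,$ Lemma~\ref{lemend} gives $\phi(s)=m(s)+r(s),$ so that $sr(s)=\int(\lambda-\phi)_+.$ Thus, $s$ depends continuously on $\lambda$ and runs through all of $\phi^{-1}(K).$ On that interval $m'=(\phi-m)/s=r/s,$ whence $\phi=c+\psi.$ In the same way, the second alternative gives $\phi(s)=c-\psi(T-s).$

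Only finitely many values of $\phi$ have not been accounted for, and their preimages are points or intervals of constancy. This completes the proof of Theorem~\ref{thfin}.\qed

\section{Proof of Theorem~\ref{thangle}, Proposition~\ref{prLp}, and Theorem~\ref{thJN}}\label{secex}
Here $I=(0,T).$ We will use freely that truncation does not increase the norm.

\begin{lemma}\label{lempsi}
The function $\psi$ is admissible, and on $(0,t)$ it has the moments $X_{uw}$ with $w=\psi(t),$ $u=w-2r(t).$ A function~\eqref{angle} is admissible provided that its moments lie in $\Omega.$
\end{lemma}
\begin{proof}
Differentiation shows that $\av{\psi}{(0,t)}=\psi(t)-r(t)$ and then that $E(0,t)=0.$ Suppose that $E(b,c)>0.$ Keeping $c$ fixed, choose $b\in(0,c)$ to maximize this quantity. By Lemma~\ref{lemend}, the moments on $(b,c)$ are $X_{\psi(b)w'}+(0,0,E(b,c))$ for some $w'.$ Adding the moments on $(0,b)$ and applying Lemma~\ref{lemdual} to two adjacent caps, we get $E(0,c)>0,$ a contradiction. The last assertion follows from Corollary~\ref{corglue}, since by~\eqref{dual} the excess of $X_{uw}$ stays non-positive when a positive multiple of $\e(u)$ or $\e(w)$ is added.
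\end{proof}

The next inequality is a form, for monotone functions, of the bound for $\inf\phi$ proved in~\cite{Os} for powers and in~\cite{SZ} for more general moduli.
\begin{lemma}\label{lemtail}
Let $\chi\ge0$ be non-increasing on $(0,s'),$ with $\|\chi\|\le1.$ Then $\int\chi^2\le\frac1s\big(\int\chi\big)^2+a(s)$ for $0<s\le s'.$
\end{lemma}
\begin{proof}
Put $m=\av{\chi}{(0,s)}.$ Then $\int\chi^2\le a(s)+sm^2+m\int_s^{s'}\chi=a(s)+m\int\chi,$ and $sm\le\int\chi.$
\end{proof}

Let $\Theta(g)=\inf_{0<s\le T}\big(g^2/s+a(s)\big).$ This is an increasing homeomorphism of $[0,\infty),$ and
$$
\Theta(tr(t))=tr^2(t)+a(t)\quad\text{for }t\le T,\qquad\Theta(g)=g^2/T+a(T)\quad\text{for }g\ge Tr(T).
$$
For an admissible $\phi$ put $g_\pm(\lambda)=\int(\phi-\lambda)_\pm$ and $G_\pm(\lambda)=\int(\phi-\lambda)_\pm^2.$ Then $G_\pm'=\mp2g_\pm,$ and $G_\pm\le\Theta(g_\pm)$ by Lemma~\ref{lemtail}. Let $\Xi$ be a primitive of $1/(2\Theta^{-1})$ on $(0,\infty).$ On the sets where $G_\pm>0,$
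\eq{ode}{
\Xi(G_-(\lambda))-\lambda\ \text{ is non-decreasing},\qquad\Xi(G_+(\lambda))+\lambda\ \text{ is non-increasing}.
}
Each of these functions is constant on any interval where the corresponding equality $G_\pm=\Theta(g_\pm)$ holds.

\begin{proof}[Proof of Theorem~\ref{thangle}]
We first construct the functions~\eqref{angle} with moments $X=(T,y,z).$ Put $S=z-y^2/T$ and $\gamma_\pm=t_\pm r(t_\pm).$ The conditions on the moments are
\eq{mom}{
\gamma_+-\gamma_-=y-Tv,\qquad\Theta(\gamma_+)+\Theta(\gamma_-)=S+(y-Tv)^2/T.
}
The function $\Theta(g)-g^2/T$ increases strictly from $0$ to $a(T)$ on $[0,Tr(T)],$ so it equals $S$ at a unique point $g_0$ of that interval. For $|y-Tv|\le g_0$ the system~\eqref{mom} has a unique solution $\gamma_\pm\in[0,g_0],$ continuous in $v$ and $S.$ At the two extreme values of $v$ we have $t_-=0$ and $t_+=0,$ respectively. Suppose that $S<a(T).$ Then $t_-+t_+<T$ at the extreme values, while $t_-+t_+=T$ would give $E(X)\ge0$ by Lemma~\ref{lemdual}. Hence, $t_-+t_+<T$ for all $v.$ For $S=a(T)$ we get $t_-+t_+\le T$ by continuity. Denote the resulting admissible functions by $\phi_v$ and their tail integrals by $G^v_\pm.$

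Let $\phi$ be admissible with moments $X,$ and put $\Delta_v=G_+-G_+^v=G_-^v-G_-.$ For $\phi_v$ the equality $G_+=\Theta(g_+)$ holds on $[v,\infty),$ and $G_-=\Theta(g_-)$ holds on $(-\infty,v].$ Therefore,~\eqref{ode} gives:
\begin{itemize}
\item if $\lambda\ge v$ and $\Delta_v(\lambda)\le0,$ then $\Delta_v\le0$ on $[\lambda,\infty)$;
\item if $\lambda\le v$ and $\Delta_v(\lambda)\ge0,$ then $\Delta_v\ge0$ on $(-\infty,\lambda].$
\end{itemize}
If $t_-=0,$ then $\Delta_v=-G_-\le0$ on $(-\infty,v],$ and so $\Delta_v\le0$ everywhere. Likewise, $\Delta_v\ge0$ everywhere if $t_+=0.$ By Taylor's formula,
$$
\int f(\phi)-\int f(\phi_v)=\frac12\int_\R\Delta_v\,df''.
$$
This proves the second assertion of the theorem.

For the first, we need a $v$ such that $\Delta_v\ge0$ on $(-\infty,c]$ and $\Delta_v\le0$ on $[c,\infty).$ If $G_+(c)=0,$ take the $v$ with $t_+=0.$ If $G_-(c)=0,$ take the one with $t_-=0.$ Otherwise, choose $v$ with $\Delta_v(c)=0$ by continuity, and assume, by symmetry, that $v\le c.$ Then $\Delta_v\le0$ on $[c,\infty).$ On $[v,c]$ the difference $\Xi(G_+)-\Xi(G_+^v)$ is non-increasing and vanishes at $c.$ Thus, $\Delta_v\ge0$ on $[v,c],$ and hence on $(-\infty,c].$
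\end{proof}

\begin{proof}[Proof of Proposition~\ref{prLp}]
We may assume that $\phi$ is admissible and has mean zero. For each $t\le T$ some subinterval of length $t$ has mean zero as well, so $\int(\rho^2-\phi^2)_+\ge t\rho^2-a(t).$ The maximum of the right-hand side over $t$ is $\int_0^T(\rho^2-r^2)_+.$ Hence,
$$
\int_0^T\min(\phi^2,\rho^2)\le\int_0^T\min(r^2,\rho^2),\qquad\rho>0.
$$
Integration against $\rho^{p-3}d\rho$ proves the inequality. Equality holds for the function ${\rm sign}(2s-T)\,r(|2s-T|),$ which is the sweeping of $D_{-r(T),r(T)}$ along horizontal chords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thJN}]
For an admissible $\phi\ge0$ write $g=g_-,$ $G=G_-,$ $\sigma=|\{\phi=0\}|,$ and
$$
C(w)=\int(P_{0w})_+(\phi)=wg(w)-G(w),\qquad w>0.
$$
Since $(G/w^2)'=2C/w^3,$ we have
\eq{ident}{
\frac{G(w)}{w^2}=\sigma+2\int_0^wC(y)\,\frac{dy}{y^3}.
}
Throughout the proof $w=2r(s)$ and $\kappa(w)=\int(P_{0w})_+\,d\nu=sr^2(s)-a(s).$

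{\it The extremal functions.} Let $\beta_s$ be the sweeping of $D_{0w}$ along the chords issuing from the origin. For $y\le w$ the function $(P_{0y})_+$ is affine on each such chord, so $\beta_s$ has $C=\kappa$ on $(0,w].$ It also has $G(w)=sr^2(s)+a(s).$ Formula~\eqref{ident} and an integration by parts show that its zero set has measure
\eq{fan}{
\frac{\Theta(sr(s))}{w^2}-2\int_0^w\kappa(y)\,\frac{dy}{y^3}=\omega(s).
}
In particular, $\omega$ is non-negative and non-decreasing. Let $\phi_1$ equal $\beta_t$ on $(0,t)$ and $\psi-\psi(t)+2r(t)$ on $(t,T).$ Let $\phi_2$ be $\beta_t$ preceded by the constant $0$ on an interval of length $T-t.$ Both are admissible by Lemma~\ref{lempsi} and Corollary~\ref{corglue}. Their means are the levels in~\eqref{jn1} and~\eqref{jn2}, so $-\phi_1$ and $-\phi_2$ prove the assertion about equality.

{\it A lower bound for $G.$} Let $\phi\ge0$ be admissible, with $\sigma>\omega(t)$ and $\int\phi\ge tr(t).$ We claim that for $0<s\le t,$
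\eq{claim}{
g(w)\ge sr(s)\quad\Longrightarrow\quad C(w)\ge\kappa(w).
}
Let $\chi$ be either $(w-\phi)_+$ or $\phi(T-\cdot).$ Both are non-increasing and have integral at least $sr(s).$ Suppose that $\int_0^s\chi\le sr(s)$ for one of them, and choose $s'\ge s$ with $\int_0^{s'}\chi=sr(s).$ Then Lemma~\ref{lemtail} gives $C(w)\ge\int_0^{s'}\chi(w-\chi)\ge\kappa(w).$

Otherwise, the mean of $\min(\phi,w)$ on $(0,s)$ is less than $r(s),$ and the mean of $\phi$ on $(T-s,T)$ is greater than $r(s).$ By continuity, there are $\ell\in[w,\infty]$ and an interval $J$ of length $s$ on which $\min(\phi,\ell)$ has mean $r(s).$ Then $C(w)\ge\int_JP_{0w}(\min(\phi,\ell))\ge\kappa(w).$ This proves~\eqref{claim}.

On the other hand, if $C\ge\kappa$ on $(0,w],$ then~\eqref{ident} and~\eqref{fan} give
\eq{lower}{
G(w)\ge\Theta(sr(s))+w^2\big(\sigma-\omega(s)\big).
}
In that case $wg(w)=G(w)+C(w)>\Theta(sr(s))+\kappa(w)=w\,sr(s).$ For small $s$ we have $g(w)\ge\sigma w>sr(s),$ and what we have just shown excludes a first $s\le t$ with $g(w)=sr(s).$ Hence,~\eqref{lower} holds for $s=t.$

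{\it The end of the proof.} Suppose that one of the inequalities fails for a function $\tilde\phi,$ and let $\lambda$ be the level in it. Take $\lambda'$ slightly larger than $\lambda,$ and let $\phi$ be the increasing rearrangement of $(\av{\tilde\phi}I+\lambda'-\tilde\phi)_+.$ It is admissible, its mean exceeds $\lambda,$ and $\sigma$ exceeds the claimed bound. Put $w=2r(t).$

In the case of~\eqref{jn1}, let $G_1$ be the function $G_-$ of $\phi_1.$ By~\eqref{lower}, $G(w)>G_1(w).$ For $\phi_1$ the equality $G_-=\Theta(g_-)$ holds on $[w,\infty),$ so~\eqref{ode} gives $G\ge G_1$ there. Since $G(y)=Ty^2-2y\int\phi+O(1)$ as $y\to\infty,$ we obtain $\av{\phi}I\le\av{\phi_1}I=\lambda,$ a contradiction.

In the case of~\eqref{jn2}, multiply $\phi$ by a constant less than $1$ so that $\int\phi=tr(t).$ Then $\int\phi^2\le\Theta(tr(t))$ by Lemma~\ref{lemtail}, and
$$
G(w)\le\int(w-\phi)^2\le(T-t)w^2+\Theta(tr(t)).
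$$
Together with~\eqref{lower} this gives $\sigma\le T-t+\omega(t),$ again a contradiction.
\end{proof}

\end{document}
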